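# A Short Proof of the Golden-Ratio Bound for Unknown Arrival Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

Ezra, Feldman, Gravin and Tang proved that, in the prophet inequality problem, a deterministic algorithm that is not told the arrival order can earn a $1/\phi\approx0.618$ fraction of the optimal online value for that order, where $\phi$ is the golden ratio. We prove this theorem by a single backward induction. The inductive step consists of three one-line inequalities, with no case analysis and no appeal to the classical prophet inequality. The proof covers an interval of thresholds at each step. The lower endpoint is the original algorithm. The upper endpoint is a simpler rule: stop once the current value is at least $1/\phi$ times the expected maximum of that value and all later ones.

## 1 Introduction

In a Bayesian online problem, the input is drawn from known distributions and revealed over time. An algorithm may then lack two kinds of information: the future values, and the order in which they will come. This paper concerns the cost of the second.

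**Prophet inequality.** A decision maker opens $n$ boxes with independent random values, one at a time. She may keep one value, but only at the moment she sees it. She can secure half of the expected maximum, and in general no more [KS77, KS78]. A single threshold, chosen without regard to the order, already achieves this [SC84]. The worst-case ratio to the expected maximum therefore assigns no value to knowing the order.

**Order-competitive ratio.** Ezra, Feldman, Gravin and Tang [EFGT23] proposed comparing instead with the best online algorithm that knows the order. Their main theorem (Theorem 3.1 there) states that a certain deterministic algorithm, which does not know the order, always obtains a $1/\phi$ fraction of this benchmark, where $\phi=(1+\sqrt5)/2$. They also showed that no deterministic algorithm guarantees more.

**The known proofs.** The algorithm of [EFGT23] uses the larger of two thresholds at each step. Its analysis has two inductions. The first bounds the algorithm's continuation value from below through a chain of estimates. The second compares the algorithm with the optimum in four cases.

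The simplest earlier proof we know is that of Chen, Sun and Tang [CST24, Section 3]. It analyzes a different algorithm, which maintains a target value, and it splits according to whether the initial target is below or above the optimum. One induction shows that the target stays on the same side of the optimum. A second handles low targets, and a third reduces high targets to a single-threshold algorithm. The proof ends with a lower bound for single-threshold algorithms and the classical prophet inequality.

### 1.1 Our Results

We prove the $1/\phi$ guarantee with one induction (Theorem 3.1). The proof applies to the algorithm of [EFGT23] itself, and to every algorithm whose thresholds lie in certain explicit intervals. One of these algorithms is the following.

> Accept the current value $x$ if and only if $\ \mathbf E[\max(x,y)]\le\phi x$, where $y$ is the largest value in the unopened boxes.

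**Example 1.1.** Suppose that one unopened box remains and its mean is $1$. If it is deterministic, the rule accepts $x$ when $x\ge1/\phi$. If it contains $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise, the rule accepts when $x\ge\phi/(1+\phi\varepsilon)$, which is almost $\phi$ for small $\varepsilon$. The algorithm of [EFGT23] uses one of its two thresholds in the first situation and the other in the second. Here one test serves for both.

For completeness we include the matching impossibility result (Theorem 3.2), whose proof is from [EFGT23]. We do not treat the separate results of that paper on single-threshold algorithms and on the probability of selecting the maximum.

**Our Techniques.** We track one potential: the larger of the scaled optimum of the remaining boxes and a fixed-point quantity $\beta_t$. Put one more box in front of the sequence, and let $u$ be the expected amount by which its value exceeds its threshold. The potential then rises by at most $u$, while the algorithm earns at least the old potential plus $u$. We never need to ask which boxes the optimal algorithm accepts.

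The quantity $\beta_t$, the inequality $\mathbf E[y_t]\le\phi^2\beta_t$, and the idea of bounding the continuation value below by $\beta_t$ all come from [EFGT23]. Fixed-point thresholds of this kind go back to Samuel-Cahn [SC84]. Splitting a reward into threshold and surplus is standard; see, e.g., [KW12]. What we add is the joint potential, whose two parts are paid for by the same surplus, and the observation that the threshold may be raised as far as $\phi\beta_t$.

### 1.2 Related Work

**Unknown arrival order.** For randomized algorithms, [CST24] obtain an order-competitive ratio of $0.732$ and prove an upper bound of $0.829$. Ezra and Garbuz [EG23] study the ratio under combinatorial constraints.

**Online benchmarks.** Niazadeh, Saberi and Shameli [NSS18] show that a single threshold cannot guarantee more than half of the optimal online value. Papadimitriou, Pollner, Saberi and Wajc [PPSW21] use the same benchmark for polynomial-time algorithms in online matching.

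**Hidden identities.** Our algorithms need to know which box has just arrived. If identities are never revealed, the best ratio is $1/2$ [EFT24]. If each identity is revealed only after the decision on that box, Ezra and Kantor [EK26] show that $1/2$ can be beaten.

## 2 Model and Preliminaries

An instance consists of $n$ boxes with independent nonnegative values whose distributions are known. We assume finite means, since otherwise it is optimal to wait for a box of infinite mean. The boxes arrive in an order $\pi$ fixed in advance. When a box arrives, the algorithm sees its identity and its value, and either accepts the value and stops, or discards it for good. An algorithm that accepts nothing earns $0$.

An *order-aware* algorithm is given $\pi$ at the start, and an *order-unaware* algorithm is not. We write $\mathsf{ALG}(\pi)$ for the expected reward of a given order-unaware algorithm, and $\mathsf{OPT}(\pi)$ for the largest expected reward of an order-aware one.

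**Definition 2.1** ([EFGT23]). The *order-competitive ratio* of an order-unaware algorithm is the infimum of $\mathsf{ALG}(\pi)/\mathsf{OPT}(\pi)$ over all instances and orders with $\mathsf{OPT}(\pi)>0$.

Given $\pi$, let $v_1,\dots,v_n$ be the values in order of arrival. For $0\le t\le n$, let
$$y_t=\max_{s>t}v_s\qquad(y_n=0),$$
and let $O_t$ be the optimal order-aware reward from boxes $t+1,\dots,n$. Thus $O_0=\mathsf{OPT}(\pi)$ and $O_n=0$. No algorithm earns more than the maximum, so $O_t\le\mathbf E[y_t]$. The optimal algorithm takes the better of stopping and continuing, so $O_{t-1}=\mathbf E[\max(v_t,O_t)]$.

We write $x^+=\max(x,0)$, and recall that $\phi^2=\phi+1$.

## 3 Maximizing the Expected Value

**A family of order-unaware algorithms.** For $0\le t\le n$, define $\beta_t\ge0$ by
$$\beta_t=\mathbf E\big[(y_t-\phi\beta_t)^+\big].\tag{1}$$
The function $x\mapsto\mathbf E[(y_t-\phi x)^+]-x$ is continuous, strictly decreasing, nonnegative at $0$, and tends to $-\infty$. So $\beta_t$ exists and is unique. Since $y_{t-1}\ge y_t$, we have $\beta_0\ge\beta_1\ge\dots\ge\beta_n=0$.

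The algorithm accepts the first box with $v_t\ge\tau_t$, where the thresholds are any numbers satisfying
$$\max\big\{\mathbf E[y_t]/\phi,\ \beta_t\big\}\ \le\ \tau_t\ \le\ \phi\beta_t.\tag{2}$$
This interval is nonempty, because (1) gives $\mathbf E[y_t]\le\phi\beta_t+\beta_t=\phi^2\beta_t$. Its endpoints depend only on the set of unopened boxes, so either endpoint defines a deterministic order-unaware algorithm.

The lower endpoint is exactly the algorithm of [EFGT23]. The upper endpoint is the rule of Section 1.1. Indeed, $x\ge\phi\beta_t$ holds if and only if $\mathbf E[(y_t-x)^+]\le x/\phi$, and adding $x$ to both sides gives $\mathbf E[\max(x,y_t)]\le\phi x$.

**Theorem 3.1.** *If the thresholds satisfy (2), then $\mathsf{ALG}(\pi)\ge\mathsf{OPT}(\pi)/\phi$ for every arrival order $\pi$.*

*Proof.* Let $A_t$ be the algorithm's expected reward when run on boxes $t+1,\dots,n$. We show by backward induction that
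$$A_t\ \ge\ w_t:=\max\{O_t/\phi,\ \beta_t\}.$$
The case $t=0$ gives the theorem, and for $t=n$ both sides are $0$.

Assume $A_t\ge w_t$ for some $t\ge1$. Put $u=\mathbf E[(v_t-\tau_t)^+]$, and let $p$ be the probability that box $t$ is accepted once reached. By (2) and $O_t\le\mathbf E[y_t]$,
$$w_t\le\tau_t\le\phi\beta_t\le\phi w_t.$$
Hence
$$
\begin{aligned}
A_{t-1}&=p\,\tau_t+(1-p)A_t+u&&\ge\ w_t+u,\\[2pt]
O_{t-1}&=\mathbf E[\max(v_t,O_t)]\ \le\ \max(\tau_t,O_t)+u&&\le\ \phi w_t+u,\\[2pt]
\beta_{t-1}&=\mathbf E\big[(\max(y_t,v_t)-\phi\beta_{t-1})^+\big]\ \le\ \mathbf E\big[(y_t-\phi\beta_t)^+\big]+u&&\le\ w_t+u.
\end{aligned}
$$
The first line uses independence and $\tau_t,A_t\ge w_t$. The second uses $v_t\le\tau_t+(v_t-\tau_t)^+$ and $\tau_t,O_t\le\phi w_t$. The third bounds a maximum of two positive parts by their sum, and then uses $\phi\beta_{t-1}\ge\phi\beta_t\ge\tau_t$ and (1).

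Together the three lines give $w_{t-1}\le w_t+u\le A_{t-1}$. ∎

**Remark 3.1.** The proof is unchanged if a value equal to the threshold is rejected. The induction also works with any constant $c\ge1$ in place of $\phi$. The golden ratio is needed only to make the interval (2) nonempty, which $\mathbf E[y_t]\le(c+1)\beta_t$ ensures whenever $c+1\le c^2$.

The constant in Theorem 3.1 is optimal for deterministic algorithms. We recall the argument of [EFGT23].

**Theorem 3.2** ([EFGT23]). *Every deterministic order-unaware algorithm has order-competitive ratio at most $1/\phi$.*

*Proof.* Let $m$ be a positive integer and $\varepsilon=(\phi-1)/m$. Take deterministic boxes with values $x_i=\phi-i\varepsilon$ for $0\le i\le m$, so that $x_m=1$. Add a box $H$ that contains $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. Run the algorithm on the order $x_0,\dots,x_m,H$.

**Case 1:** It rejects $x_0,\dots,x_{m-1}$. Its expected reward is then at most $1$, while the optimum is at least $x_0=\phi$.

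**Case 2:** It accepts some $x_i$ with $i<m$. Move $H$ to just after $x_i$. The algorithm sees the same prefix, so it still earns $x_i$. An order-aware algorithm can take $H$ if it is nonzero and $x_{i+1}$ otherwise, earning
$$1+(1-\varepsilon)(x_i-\varepsilon)\ \ge\ (1-\varepsilon)(1+x_i).$$
Since $x_i/(1+x_i)\le\phi/(1+\phi)=1/\phi$, the ratio is at most $1/((1-\varepsilon)\phi)$.

Letting $m\to\infty$ completes the proof. ∎

## 4 Open Problems

1. The best bounds we know for randomized algorithms are $0.732$ and $0.829$ [CST24]. Can a potential argument with random thresholds narrow this gap?
2. The order-competitive ratio under matroid constraints was raised as a question in [EFGT23]. Does the potential $w_t$ have a useful analogue there?

## References

[CST24] L. Chen, N. Sun and Z. G. Tang. Setting targets is all you need: Improved order competitive ratio for online selection. EC 2024. arXiv:2406.15192.

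[EFGT23] T. Ezra, M. Feldman, N. Gravin and Z. G. Tang. "Who is next in line?" On the significance of knowing the arrival order in Bayesian online settings. SODA 2023. arXiv:2202.09215.

[EFT24] T. Ezra, M. Feldman and Z. G. Tang. Choosing behind the veil: Tight bounds for identity-blind online algorithms. arXiv:2402.17160, 2024.

[EG23] T. Ezra and T. Garbuz. The importance of knowing the arrival order in combinatorial Bayesian settings. WINE 2023. arXiv:2307.02610.

[EK26] T. Ezra and A. Kantor. Identity-truthful online decision-making. arXiv:2607.19964, 2026.

[KS77] U. Krengel and L. Sucheston. Semiamarts and finite values. *Bulletin of the American Mathematical Society* 83:745–747, 1977.

[KS78] U. Krengel and L. Sucheston. On semiamarts, amarts, and processes with finite value. In *Probability on Banach Spaces*, pages 197–266. Dekker, 1978.

[KW12] R. Kleinberg and S. M. Weinberg. Matroid prophet inequalities. STOC 2012.

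[NSS18] R. Niazadeh, A. Saberi and A. Shameli. Prophet inequalities vs. approximating optimum online. WINE 2018.

[PPSW21] C. Papadimitriou, T. Pollner, A. Saberi and D. Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. EC 2021.

[SC84] E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Annals of Probability* 12(4):1213–1216, 1984.
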